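\documentclass[10pt, a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Generic crookedness and pseudo-arc attractors]{Generic crookedness and pseudo-arc attractors: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of \v Cin\v c and Oprocha. The first says that a generic Lebesgue measure-preserving interval map has arbitrarily crooked iterates, so that its inverse limit is the pseudo-arc. We prove it from first principles, by adding a rapidly oscillating crooked function to the map and restoring the measure with a distribution function. The second theorem realizes these inverse limits as a continuous, statistically stable family of attractors in the disc. We obtain the family from one explicit formula of H\'enon type. The conclusion is also stronger: for every parameter, the basin of the physical measure has full Lebesgue measure in the disc.
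\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the construction, due to \v Cin\v c and Oprocha \cite{CO}, of a family of planar attractors that are all homeomorphic to the pseudo-arc. A continuum is \emph{hereditarily indecomposable} if, whenever two of its subcontinua meet, one contains the other. By a theorem of Bing \cite{Bing51}, the \emph{pseudo-arc} is the only nondegenerate arc-like continuum with this property.

Two lines of earlier work lie behind that family. Minc and Transue \cite{MT} showed how to perturb a sufficiently expanding interval map so that its inverse limit becomes the pseudo-arc. Barge and Martin \cite{BM}, relying on a theorem of Brown \cite{Br}, realized the inverse limit of any interval map as a planar attractor. Boyland, de Carvalho and Hall made this Brown--Barge--Martin (BBM) embedding continuous in a parameter from a compact space \cite{BdCH1}, and proved statistical stability of the attractors obtained from tent maps \cite{BdCH2}. In \cite{CO} both lines were carried over to generic maps preserving Lebesgue measure.

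\subsection{Statements of the results}

Let $\lambda$ be Lebesgue measure on $I:=[0,1]$, and let $C_\lambda(I)$ be the set of continuous maps $I\to I$ that preserve $\lambda$. It is closed in $C(I)$, and so complete, for the uniform metric $\rho$. A property is \emph{generic} if it holds on a dense $G_\delta$ set. Crookedness is recalled in Definition~\ref{def:crooked}.

\begin{thm}[{\cite[Theorem 1.1]{CO}}]\label{thm:crooked}
The maps $f\in C_\lambda(I)$ that have a $\delta$-crooked iterate for every $\delta>0$ form a dense $G_\delta$ subset $\mathcal T$ of $C_\lambda(I)$.
\end{thm}

We write $\hat I_f$ for the inverse limit of $f$ and $\hat f\colon \hat I_f\to\hat I_f$ for its natural extension.

\begin{cor}\label{cor:pseudoarc}
For every $f\in\mathcal T$ the continuum $\hat I_f$ is the pseudo-arc.
\end{cor}

Let $D$ be the closed unit disc and $m$ its normalized Lebesgue measure. A compact invariant set $\Lambda$ is a \emph{global attractor} of a homeomorphism of $D$ if it contains the $\omega$-limit set of every interior point and equals the $\omega$-limit set of one of its own points. The \emph{basin} of an invariant measure is the set of its generic points, that is, points whose empirical measures converge to it. The measure is \emph{physical} with respect to a background measure if the latter gives the basin positive mass. A probability measure on $D$ is \emph{Oxtoby--Ulam} (OU) if it has no atoms, has full support and vanishes on $\partial D$. The theorem towards which \cite{CO} builds is its Theorem~1.6, and we prove it in the following form.

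\begin{thm}\label{thm:attractors}
There are a dense $G_\delta$ subset $\mathcal A$ of $C_\lambda(I)$, contained in $\mathcal T$, and homeomorphisms $\Phi_f$ of $D$, depending continuously on $f\in\mathcal A$, such that each $\Phi_f$ has a pseudo-arc $\Lambda_f$ as a global attractor and the following hold.
\begin{enumerate}[(a)]
\item $\Phi_f|_{\Lambda_f}$ is topologically conjugate to $\hat f$.
\item The map $f\mapsto\Lambda_f$ is continuous in the Hausdorff metric.
\item The measure $\lambda$ induces a weakly mixing $\Phi_f$-invariant measure $\mu_f$ with support $\Lambda_f$. It is physical with respect to $m$, and also with respect to an induced OU measure $\lambda_f$ on $D$.
\item For every $f\in\mathcal A$ the basin of $\mu_f$ has full measure for both $m$ and $\lambda_f$. In particular $\mu_f$ is the only physical measure.
\item $\Phi_f|_{\Lambda_f}$ is transitive and has the shadowing property.
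\item The map $f\mapsto\mu_f$ is continuous in the weak* topology.
\end{enumerate}
\end{thm}

In \cite{CO} the background measure is $\lambda_f$ only, and (d) is obtained for a countable dense set of maps. Item (c) there also asks for an open set $U$ with subsets $U_f$, lying in the basins, such that $\lambda_f(U_f)=m(U)$. By (d) one can take $U=\Int D$. The statement about $m$ is not a formal consequence of the one about $\lambda_f$: as noted in \cite{BdCH2}, a change of coordinates taking an OU measure to Lebesgue measure may destroy continuity in the parameter. We do not treat the separate result of \cite{CO} on prime ends.

\subsection{Ideas of the proofs and outline of the paper}

The plan of Section~\ref{sec:crooked} is that of Minc and Transue: compose $f$ with a map close to the identity that is crooked on short intervals and enlarges long ones. In \cite{CO} such a map is assembled from crooked blocks and shown to preserve $\lambda$ by counting branches. Then $f$ is approximated by an expanding, topologically exact, piecewise linear map, and the proof of the main lemma of \cite{MT} is invoked. The circle version \cite{CO2} follows the same route, and we know of no simpler proof in the literature.

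Two observations replace all of these steps. First, the perturbation need not be designed to preserve $\lambda$. We take $x+\eps s(x)$, with $s$ crooked and rapidly oscillating, and compose it with its own distribution function. The result enlarges long intervals at a definite rate, and $f$ never shortens an interval, so no approximation of $f$ is needed. Second, crookedness says that the images of two intersecting intervals are almost nested, and almost-nestedness survives one step of the perturbed map whatever the lengths of the intervals are. So there is no need to follow the moment at which a short interval becomes long. The proof of Theorem~\ref{thm:crooked} quotes nothing beyond Baire's theorem.

Section~\ref{sec:limits} deduces Corollary~\ref{cor:pseudoarc}, and Section~\ref{sec:BBM} proves Theorem~\ref{thm:attractors} by the BBM method. In \cite{CO} the disc maps are built by an induction over nested balls in $C_\lambda(I)$, which moves Cantor sets into position at every stage. We instead use a shear by $f$ followed by a collapse and a rotation, as in the H\'enon map. Continuity in $f$ is then evident, and the basin is controlled by Fubini's theorem. As in \cite{CO}, the genericity of weak mixing and of shadowing is taken from earlier papers.

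\section{Generic Lebesgue measure-preserving maps have crooked iterates}\label{sec:crooked}

\subsection{Preliminaries on crookedness}

Intervals are compact and may be single points. The length of an interval $A$ is $|A|$, and its closed $r$-neighbourhood is $N(A,r)$. We call intervals $A,B$ \emph{$r$-nested} if $A\subset N(B,r)$ or $B\subset N(A,r)$. Throughout the paper
$$
p(x):=\dist(x,2\Z),\qquad \chi(x):=\min\{1,\max\{0,x\}\}\qquad(x\in\R).
$$

\begin{defn}\label{def:crooked}
A continuous real function $\varphi$ on an interval is \emph{$\delta$-crooked} if for all $c<d$ in its domain there are $c\le c'\le d'\le d$ with $|\varphi(c')-\varphi(d)|\le\delta$ and $|\varphi(d')-\varphi(c)|\le\delta$.
\end{defn}

The condition is unchanged when the orientation of the domain is reversed. In \cite{MT,CO} the inequalities are strict, which makes no difference to Theorem~\ref{thm:crooked}. The next lemma is the approximate form of the definition of hereditary indecomposability; see \cite{BK} for a systematic account of crookedness.

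\begin{lem}\label{lem:nested}
A function $\varphi$ is $\delta$-crooked if and only if $\varphi(A)$ and $\varphi(B)$ are $\delta$-nested for all intersecting intervals $A,B$ in its domain. In particular, if $\varphi$ is $\delta$-crooked and $\psi$ is continuous, then $\varphi\circ\psi$ is $\delta$-crooked.
\end{lem}

\begin{proof}
Let $\varphi$ be $\delta$-crooked, and suppose that $c\in A$ and $d\in B$ satisfy $\varphi(c)\notin N(\varphi(B),\delta)$ and $\varphi(d)\notin N(\varphi(A),\delta)$. By symmetry let $c<d$, and take $c',d'\in[c,d]\subset A\cup B$ as in the definition. Then $c'\notin A$, so $d'\in[c',d]\subset B$, contrary to the choice of $c$.

Conversely, let $c<d$. The set of $t\in[c,d]$ with $\varphi(d)\in N(\varphi([c,t]),\delta)$ and the set of $t\in[c,d]$ with $\varphi(c)\in N(\varphi([t,d]),\delta)$ are closed and nonempty. By hypothesis they cover $[c,d]$, so they share a point $t$. This gives $c'\in[c,t]$ and $d'\in[t,d]$ as required.
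\end{proof}

The following construction is classical. It goes back to the crooked chains of \cite{Bing48}, and up to parametrization these are the maps of Lewis and Minc \cite{LM}.

\begin{lem}\label{lem:sigma}
For every $\kappa>0$ there is a $\kappa$-crooked piecewise linear surjection $\sigma\colon I\to I$ with nonzero slopes and $\int_0^1\sigma=1/2$.
\end{lem}

\begin{proof}
Put $\sigma_1(t):=t$, $\sigma_2(t):=2t$ and, for $n\ge3$,
$$
\sigma_n(t):=\begin{cases}
\sigma_{n-1}(3t), & t\in[0,1/3],\\
1+\sigma_{n-2}(2-3t), & t\in[1/3,2/3],\\
1+\sigma_{n-1}(3t-2), & t\in[2/3,1].
\end{cases}
$$
By induction $\sigma_n\colon I\to[0,n]$ is continuous, with $\sigma_n(0)=0$, $\sigma_n(1)=n$ and $\int_0^1\sigma_n=n/2$. We show that it is $1$-crooked; then $\sigma:=\sigma_n/n$ works for $n\ge1/\kappa$.

For $n\le2$ take $c'=d'=(c+d)/2$. Let $n\ge3$ and $c<d$, with $\sigma_n(c)\ne\sigma_n(d)$ since otherwise there is nothing to prove. Shrinking $[c,d]$ while keeping these two values, we may assume that $\sigma_n$ lies strictly between them on $(c,d)$. If $[c,d]$ is contained in one of the three thirds, we use induction. If $1/3\in(c,d)$, then one of the two values exceeds $\sigma_n(1/3)=n-1$. Since $\sigma_n\le n-1$ on $[0,2/3]$, this forces $d>2/3$ and $\sigma_n(d)>n-1$. Symmetrically, $2/3\in(c,d)$ forces $c<1/3$ and $\sigma_n(c)<1$. So each of these two situations implies the other, and $c'=1/3$, $d'=2/3$ will do.
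\end{proof}

\subsection{Proof of Theorem~\ref{thm:crooked}}

We first construct the perturbation. The device that makes it preserve $\lambda$ is the probability integral transform.

\begin{lem}\label{lem:g}
Let $\eps,\kappa\in(0,1)$. There are $g\in C_\lambda(I)$ with $\rho(g,\id)\le\eps$ and a $\kappa$-crooked map $s\colon I\to I$ such that
\begin{enumerate}[(i)]
\item $|g(x)-g(y)|\le|x-y|+|s(x)-s(y)|+\kappa$ for all $x,y\in I$;
\item if $B\subset I$ is an interval with $|B|\ge\kappa$, then $s(B)=I$ and
$$1-|g(B)|\le(1-\eps/2)(1-|B|)+3\kappa.$$
\end{enumerate}
\end{lem}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:sigma} and an integer $M\ge2/\kappa$, and define
$$
s(x):=\sigma(p(Mx)),\quad u(x):=x+\eps s(x),\quad h(y):=\lambda\{x\in I: u(x)\le y\},\quad g:=h\circ u.
$$
The map $s$ is $\kappa$-crooked by Lemma~\ref{lem:nested}. It has period $2/M\le\kappa$, so $s(B)=I$ when $|B|\ge\kappa$. We take $M$ so large that $u$ has no zero slope, and then $h$ is continuous. For $t\in[0,1)$ we have $\{h\le t\}=(-\infty,y]$ with $h(y)=t$, so $g^{-1}([0,t])=\{u\le y\}$ has measure $t$. Hence $g\in C_\lambda(I)$. The set $\{u\le u(x)\}$, whose measure is $g(x)$, contains all points of $I$ to the left of $x-\eps$ and none to the right of $x+\eps$. Hence $\rho(g,\id)\le\eps$.

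We compare $h$ with the $1$-Lipschitz function
$$
k(y):=\int_0^1\chi(y-\eps\sigma(t))\,dt.
$$
For $0\le j<M$ and $t\in I$, let $x_j(t)$ be the point of $[j/M,(j+1)/M]$ at which $p(Mx)=t$. Changing variables on each of these intervals gives
$$
h(y)=\int_0^1\frac1M\,\#\{j: x_j(t)\le y-\eps\sigma(t)\}\,dt.
$$
The two integrands differ by at most $1/M$, so $|h-k|\le\kappa/2$. Therefore $|g(x)-g(y)|\le|u(x)-u(y)|+\kappa$, which gives (i).

Let $B=[a,b]$ with $b-a\ge\kappa$. Choose $x\in[a,a+\kappa]$ with $s(x)=0$ and $y\in[b-\kappa,b]$ with $s(y)=1$. Then
$$
1-|g(B)|\le h(x)+1-h(y+\eps)\le k(a)+1-k(b+\eps)+3\kappa.
$$
For $v\in I$ we have $\chi(a-\eps v)\le a(1-\eps v)$ and $1-\chi(b+\eps-\eps v)\le(1-b)(1-\eps(1-v))$. Put $v=\sigma(t)$ and integrate. This yields $k(a)\le(1-\eps/2)a$ and $1-k(b+\eps)\le(1-\eps/2)(1-b)$, which proves (ii).
\end{proof}

\begin{prop}\label{prop:dense}
For all $f\in C_\lambda(I)$ and $\eps,\delta\in(0,1)$ there are $F\in C_\lambda(I)$ and $n\ge1$ such that $\rho(F,f)\le\eps$ and $F^n$ is $\delta$-crooked.
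\end{prop}

\begin{proof}
Fix $n$ with $(1-\eps/2)^n\le\delta/2$, and let $\omega(r):=\max\{|f(x)-f(y)|:|x-y|\le r\}$. Given $\kappa>0$, put
$$
r_0:=\kappa,\qquad r_{j+1}:=\omega(3r_j)+2\kappa.
$$
Since $r_n\to0$ as $\kappa\to0$, we can fix $\kappa$ with $r_n\le\delta$ and $6\kappa/\eps\le\delta/2$. Take $g$ and $s$ from Lemma~\ref{lem:g}, and set $F:=g\circ f$ and $S:=s\circ f$. Then $F\in C_\lambda(I)$, $\rho(F,f)\le\eps$, and $S$ is $\kappa$-crooked. Maps in $C_\lambda(I)$ never shorten intervals, because $B\subset f^{-1}(f(B))$. Hence Lemma~\ref{lem:g}(ii) remains true with $F,S$ in place of $g,s$.

\smallskip
\noindent\emph{Claim. If intervals $A,B\subset I$ intersect and are $r$-nested, where $r\ge\kappa$, then $F(A)$ and $F(B)$ are $(\omega(3r)+2\kappa)$-nested.}
\smallskip

By Lemma~\ref{lem:g}(i) it is enough to show that, after possibly exchanging $A$ and $B$, for every $x\in A$ there is $y\in B$ with
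$$
|x-y|\le3r\quad\text{and}\quad|S(x)-S(y)|\le\kappa.
$$
Say $A\subset N(B,r)$. If $|B|\ge\kappa$, then $B$ has a subinterval of length $\kappa$ lying within $r+\kappa$ of $x$. It is mapped by $S$ onto $I$, so it contains $y$ with $S(y)=S(x)$. If $|B|<\kappa$, then $|A\cup B|\le3r$, and $S(A)$, $S(B)$ are $\kappa$-nested by Lemma~\ref{lem:nested}. This proves the claim.

Now let $A,B\subset I$ be any intersecting intervals. If $|B|<\kappa$, they are $r_0$-nested, and $n$ applications of the claim show that $F^n(A)$ and $F^n(B)$ are $r_n$-nested. If $|B|\ge\kappa$, then all the intervals $F^j(B)$ have length at least $\kappa$, and $n$ applications of (ii) give
$$
1-|F^n(B)|\le(1-\eps/2)^n+6\kappa/\eps\le\delta,
$$
so that $F^n(A)\subset I\subset N(F^n(B),\delta)$. In both cases $F^n(A)$ and $F^n(B)$ are $\delta$-nested, and Lemma~\ref{lem:nested} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crooked}]
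Let $U_\delta$ be the interior in $C_\lambda(I)$ of the set of maps with a $\delta$-crooked iterate. A map within $\delta/4$ of a $\delta/2$-crooked map is $\delta$-crooked, and $f\mapsto f^n$ is continuous. So $U_\delta$ contains every map with a $\delta/2$-crooked iterate. It follows that $\mathcal T=\bigcap_{j\ge1}U_{1/j}$ and, by Proposition~\ref{prop:dense}, that each $U_\delta$ is dense. Baire's theorem finishes the proof.
\end{proof}

\section{From interval maps to the pseudo-arc}\label{sec:limits}

The \emph{inverse limit} of a continuous surjection $f$ of a compact metric space $X$ is
$$
\underleftarrow{\lim}(X,f):=\{\hat z=(z_0,z_1,\dots): f(z_{n+1})=z_n\text{ for all }n\ge0\},
$$
with the product topology. The projections $\pi_n(\hat z):=z_n$ are onto $X$, and the \emph{natural extension} is the homeomorphism $\hat f(\hat z):=(f(z_0),z_0,z_1,\dots)$. The passage from crookedness to the pseudo-arc is \cite[Proposition 4]{MT}; with Lemma~\ref{lem:nested} it takes a few lines.

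\begin{proof}[Proof of Corollary~\ref{cor:pseudoarc}]
Let $X,Y$ be intersecting subcontinua of the nondegenerate arc-like continuum $\hat I_f$. Since $\pi_j=f^n\circ\pi_{j+n}$ for all $n$, the intervals $\pi_j(X)$ and $\pi_j(Y)$ are $\delta$-nested for every $\delta>0$. So one contains the other. The same inclusion holds for infinitely many $j$, hence for all $j$, and thus $X\subset Y$ or $Y\subset X$. By Bing's theorem $\hat I_f$ is the pseudo-arc.
\end{proof}

\section{BBM embeddings with physical measures}\label{sec:BBM}

\subsection{Dynamical preliminaries}

We use three published facts.
\begin{enumerate}[(F1)]
\item A generic map in $C_\lambda(I)$ is weakly mixing with respect to $\lambda$ \cite[Theorem~15]{BT} and has the shadowing property \cite[Theorem~3]{BCOT}.
\item If a continuous surjection of a compact metric space has the shadowing property, then so does its natural extension \cite{CL}.
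\item For $f\in C_\lambda(I)$ there is a unique probability measure $\hat\mu_f$ on $\hat I_f$ with $(\pi_n)_*\hat\mu_f=\lambda$ for all $n$. It is $\hat f$-invariant, and it is weakly mixing if $\lambda$ is weakly mixing for $f$ \cite[Chapter~10, \S4]{CFS}.
\end{enumerate}

\subsection{The construction}

We identify $\R^2$ with $\Int D$ by the diffeomorphism $z\mapsto z/\sqrt{1+|z|^2}$, which respects null sets. Formulas and areas refer to the coordinates $z=(x,y)\in\R^2$, while the metrics $d$ and $\rho$ are those of $D$. Let $D_r:=\{z\in\R^2:|z|\le r\}$, and identify $I$ with $\{0\}\times I$. For $f\in C_\lambda(I)$ and $t\in[0,1]$ define a shear, a vertical collapse and a contracting rotation by
\begin{align*}
\bar f(z)&:=\bigl(x+2\chi(2-|z|/3)\,f(p(y)),\ y\bigr),\\
R_t(z)&:=\bigl(x,\ y\max\{t,\chi(|z|-6)\}\bigr),\\
L(z)&:=(-y/2,\ x/2),
\end{align*}
and put
$$
H_{f,t}:=L\circ R_t\circ\bar f,\qquad H_f:=H_{f,0}.
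$$
Outside $D_7$ we have $H_{f,t}=L$. So $H_{f,t}$ extends to $D$, acting on $\partial D$ as a quarter turn, and $(f,t)\mapsto H_{f,t}\in C(D,D)$ is continuous.

\begin{lem}\label{lem:H}
\leavevmode
\begin{enumerate}[(i)]
\item For $t>0$ the map $H_{f,t}$ is a homeomorphism, it and its inverse preserve null sets, and it multiplies the area of Borel subsets of $D_6$ by at most $1/2$.
\item $|H_{f,t}(z)|\le\frac12\max\{|z|,6\}$ for all $z\in\R^2$ and $t\in[0,1]$.
\item $H_f|_I=f$ and $H_f^2(D_6)\subset I$.
\item If $\lambda$ is ergodic for $f$, there is a null set $Z_f$ such that the $H_f$-orbit of every $z\in\R^2\setminus Z_f$ contains a point of $I$ that is generic for $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\bar f$ is the identity outside $D_6$ and acts on each horizontal line with difference quotients in $[1/3,5/3]$. So it is a homeomorphism and preserves $D_6$. The map $R_t$ acts on each vertical line as a Lipschitz map with difference quotients at least $t$, and $R_t(z)=(x,ty)$ on $D_6$. Now (i) follows from Fubini's theorem, the area factor being at most $\frac53\cdot t\cdot\frac14$. Item (ii) follows from $|R_t(z)|\le|z|$.

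For $z\in D_6$ we have $H_f(z)=(0,\xi/2)$, where $\xi\in[-6,6]$ is the first coordinate of $\bar f(z)$. In particular $H_f(0,y)=(0,f(p(y)))$ for $|y|\le3$. Hence $H_f|_I=f$ and $H_f^2(z)=(0,f(p(\xi/2)))$, which proves (iii).

Let $E_0$ be the set of $z\in D_6$ for which $H_f^2(z)$ is not generic. By Birkhoff's theorem and the invariance of $\lambda$, the point $f(p(\xi/2))$ is generic for almost every $\xi$. So $\bar f(E_0)$ is null, and therefore so is $E_0$. On $\{|z|\ge6+t\}$ the map $H_f$ agrees with $H_{f,t}$, so by (i) the sets $E_{j+1}:=H_f^{-1}(E_j)\setminus D_6$ are null too. By (ii) every orbit in $\R^2$ enters $D_6$, and we can take $Z_f:=\bigcup_{j\ge0}E_j$.
\end{proof}

As a uniform limit of homeomorphisms of $D$, the map $H_f$ is onto. Let $\hat D_f:=\underleftarrow{\lim}(D,H_f)$, so that $\hat I_f\subset\hat D_f$ and $\hat H_f|_{\hat I_f}=\hat f$. The next lemma is Brown's argument \cite{Br} with the constants chosen continuously in $f$. For compact parameter spaces compare \cite{BdCH1}.

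\begin{lem}\label{lem:Brown}
There are continuous functions $t_n\colon C_\lambda(I)\to(0,1]$ and homeomorphisms $\Theta_f\colon\hat D_f\to D$ such that the maps $G_{f,0}:=\id$, $G_{f,n}:=H_{f,t_1(f)}\circ\dots\circ H_{f,t_n(f)}$ satisfy
\begin{equation}\label{eq:approx}
\rho(\Theta_f,\,G_{f,n}\circ\pi_n)\le2^{-n}\qquad\text{for all }f\in C_\lambda(I),\ n\ge0.
\end{equation}
\end{lem}

\begin{proof}
An open set $W\subset C_\lambda(I)\times[0,1]$ that contains $C_\lambda(I)\times\{0\}$ also contains the graph of a positive continuous function, namely $f\mapsto\frac12\min\{1,\dist((f,0),W^c)\}$. Put $e_{-1}:=1$, and suppose that $e_{n-1}(f)>0$ and $G_{f,n}$ have been defined and are continuous in $f$. Choose a positive continuous function $e_n<e_{n-1}/2$ such that, for all $w,w'\in D$,
\begin{equation}\label{eq:inj}
d(G_{f,n}(w),G_{f,n}(w'))\le4e_n(f)\ \Longrightarrow\ \max_{0\le j\le n}d(H_f^j(w),H_f^j(w'))<2^{-n},
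\end{equation}
and then a positive continuous function $t_{n+1}$ such that
\begin{equation}\label{eq:conv}
\rho\bigl(G_{f,n}\circ H_{f,t_{n+1}(f)},\,G_{f,n}\circ H_f\bigr)<e_n(f).
\end{equation}
Both choices are possible by the opening remark. Indeed, as $D$ is compact, these are open conditions on $(f,e_n)$ and on $(f,t_{n+1})$, and they hold when the second coordinate is $0$; for \eqref{eq:inj} this is the injectivity of $G_{f,n}$.

By \eqref{eq:conv} the surjections $G_{f,n}\circ\pi_n$ and $G_{f,n+1}\circ\pi_{n+1}$ differ by less than $e_n(f)$. So they converge uniformly to a continuous surjection $\Theta_f$, and $\rho(\Theta_f,G_{f,n}\circ\pi_n)\le2e_n(f)\le2^{-n}$. If $\Theta_f(\hat z)=\Theta_f(\hat z')$, then \eqref{eq:inj} applies to $z_n$ and $z_n'$ for every $n$. It gives $d(z_j,z_j')<2^{-n}$ for all $j\le n$, so $\hat z=\hat z'$. Thus $\Theta_f$ is a homeomorphism.
\end{proof}

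\begin{proof}[Proof of Theorem~\ref{thm:attractors}]
By Theorem~\ref{thm:crooked} and (F1) there is a dense $G_\delta$ set $\mathcal A\subset\mathcal T$ of weakly mixing maps with the shadowing property. For $f\in\mathcal A$ put
$$
\Phi_f:=\Theta_f\circ\hat H_f\circ\Theta_f^{-1},\qquad\Lambda_f:=\Theta_f(\hat I_f),\qquad\mu_f:=(\Theta_f)_*\hat\mu_f.
$$

\emph{The attractor.} Item (a) holds by definition, and $\Lambda_f$ is the pseudo-arc by Corollary~\ref{cor:pseudoarc}. By (F3) the measure $\mu_f$ is weakly mixing with support $\Lambda_f$, so $\Lambda_f$ is the $\omega$-limit set of $\mu_f$-almost every point. Together with (F2) this gives (e).

If $z_0\in\partial D$, then all $z_n$ lie in $\partial D$, and so does $\Theta_f(\hat z)$. Hence every interior point of $D$ is $\Theta_f(\hat z)$ with $z_0\in\R^2$. By Lemma~\ref{lem:H}(ii) and (iii), the orbit of $z_0$ eventually stays in $I$. So every limit point of the orbit of $\hat z$ has all its coordinates in $I$, and $\Lambda_f$ is a global attractor.

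\emph{Continuity.} By \eqref{eq:approx}, the set $\Lambda_f$, the measure $\mu_f$ and the graph of $\Phi_f$ lie within $2^{-n}$ of
$$
G_{f,n}(I),\qquad(G_{f,n})_*\lambda,\qquad\{(G_{f,n}(w),G_{f,n}(H_f(w))):w\in D\},
$$
respectively. Here we use the Prokhorov metric for measures, the Hausdorff metric for sets, and the maximum metric on $D\times D$. The three displayed objects are continuous in $f$, hence so are their uniform limits. This proves (b) and (f). For continuous maps of a compact metric space, convergence of the graphs to the graph of a continuous map implies uniform convergence. So $f\mapsto\Phi_f$ is continuous as well.

\emph{The basin.} Every $H_{f,t}$ maps $D_6$ into itself, so the compact sets $G_{f,n}(D_6)$ decrease. They contain $\Lambda_f$ by \eqref{eq:approx}, and their areas tend to $0$ by Lemma~\ref{lem:H}(i). Thus $\Lambda_f$ is null.

Let $\hat z\in\hat D_f\setminus\hat I_f$. Since $H_f^3(D_7)\subset I$, some coordinate $z_n$ lies outside $D_7$. As $H_f(D_7)\subset D_7$, so do all later coordinates. Hence $H_{f,t}(z_{j+1})=L(z_{j+1})=z_j$ for all $j\ge n$ and all $t$, and therefore
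\begin{equation}\label{eq:outside}
\Theta_f(\hat z)=G_{f,n}(z_n)\qquad\text{whenever }z_n\notin D_7.
\end{equation}
Now let $w=\Theta_f(\hat z)$ lie outside the null set $\partial D\cup\Lambda_f\cup\bigcup_nG_{f,n}(Z_f)$. By \eqref{eq:outside} some $z_n$ lies in $\R^2\setminus Z_f$, so the empirical measures of $z_0$ under $H_f$ converge to $\lambda$. We conclude by the standard lifting of generic points (cf.\ \cite{KRS}). Any limit $\nu$ of empirical measures of $\hat z$ is $\hat H_f$-invariant and has $(\pi_0)_*\nu=\lambda$. Since $\pi_j\circ\hat H_f^j=\pi_0$, we get $(\pi_j)_*\nu=\lambda$ for all $j$, and so $\nu=\hat\mu_f$. Thus $w$ is in the basin of $\mu_f$, which proves (c) and (d) for $m$.

Finally we induce a background measure through the inverse limit, in the manner of \cite{BdCH2,CO}. Let $m'$ be the normalized restriction of $m$ to $D\setminus D_7$. The projection $\pi_n$ maps $\{\hat z:z_n\notin D_7\}$ homeomorphically onto $D\setminus D_7$. Lift $m'$ through it, sum the lifts with weights $2^{-n-1}$, and let $\lambda_f$ be the image of the sum under $\Theta_f$. By \eqref{eq:outside},
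$$
\lambda_f=\sum_{n\ge0}2^{-n-1}(G_{f,n})_*m'.
$$
The sets $G_{f,n}(D\setminus D_7)$ cover $D\setminus\Lambda_f$, the set $\Lambda_f$ is null, and the maps $G_{f,n}^{\pm1}$ preserve null sets. Hence $\lambda_f$ has the same null sets as $m$. It is therefore an OU measure, and (c) and (d) hold for it too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M. Barge, J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

\bibitem{BK} A. Barto\v s, W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{Bing48} R. H. Bing, \emph{A homogeneous indecomposable plane continuum}, Duke Math. J. \textbf{15} (1948), 729--742.

\bibitem{Bing51} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{BCOT} J. Bobok, J. \v Cin\v c, P. Oprocha, S. Troubetzkoy, \emph{Periodic points and shadowing property for generic Lebesgue measure preserving interval maps}, Nonlinearity \textbf{35} (2022), 2534--2557; arXiv:2103.14309.

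\bibitem{BT} J. Bobok, S. Troubetzkoy, \emph{Typical properties of interval maps preserving the Lebesgue measure}, Nonlinearity \textbf{33} (2020); arXiv:1906.07558.

\bibitem{BdCH1} P. Boyland, A. de Carvalho, T. Hall, \emph{Inverse limits as attractors in parameterized families}, Bull. Lond. Math. Soc. \textbf{45} (2013); arXiv:1205.5660.

\bibitem{BdCH2} P. Boyland, A. de Carvalho, T. Hall, \emph{Statistical stability for Barge--Martin attractors derived from tent maps}, Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:1812.00453.

\bibitem{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{CL} L. Chen, S.-H. Li, \emph{Shadowing property for inverse limit spaces}, Proc. Amer. Math. Soc. \textbf{115} (1992), 573--580.

\bibitem{CO} J. \v Cin\v c, P. Oprocha, \emph{Parametrized family of pseudo-arc attractors: physical measures and prime end rotations}, arXiv:2107.10347.

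\bibitem{CO2} J. \v Cin\v c, P. Oprocha, \emph{Parameterized family of annular homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, New York, 1982.

\bibitem{KRS} J. Kennedy, B. E. Raines, D. R. Stockman, \emph{Basins of measures on inverse limit spaces for the induced homeomorphism}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1119--1130.

\bibitem{LM} W. Lewis, P. Minc, \emph{Drawing the pseudo-arc}, Houston J. Math. \textbf{36} (2010), 905--934.

\bibitem{MT} P. Minc, W. R. R. Transue, \emph{A transitive map on $[0,1]$ whose inverse limit is the pseudoarc}, Proc. Amer. Math. Soc. \textbf{111} (1991), 1165--1170.

\end{thebibliography}

\end{document}
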